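\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Srad}{S_{\mathrm{rad}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sech}{sech}

\title[The anisotropic Caffarelli--Kohn--Nirenberg inequality]{The Anisotropic Caffarelli--Kohn--Nirenberg Inequality and Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Euclidean space, the extremals of the Caffarelli--Kohn--Nirenberg inequality are radial exactly when the radial solution is linearly stable. We show that this is false in normed spaces of every dimension $n\ge3$. As the exponent tends to $2$, we determine the sharp symmetry threshold for every smooth uniformly convex norm: it is the logarithmic Sobolev constant of the unit sphere for its centro-affine metric. This constant equals the spectral gap in every normed plane, but can be smaller by a factor of order $\log n$ in dimension $n$. For gauges that are not even, we exhibit symmetry breaking across the whole Felli--Schneider curve when $n\geq 3$.
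\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$, $a<\frac{n-2}{2}$ and $a<b<a+1$. The Caffarelli--Kohn--Nirenberg inequality \cite{CKN} states that
$$\int_{\R^n}\frac{|\nabla u|^2}{|x|^{2a}}\,dx\ \ge\ C\left(\int_{\R^n}\frac{|u|^p}{|x|^{bp}}\,dx\right)^{2/p},\qquad p=\frac{2n}{n-2+2(b-a)}.$$
It is convenient to use $c=\frac{n-2}{2}-a>0$ and $p\in(2,2^*)$ as the parameters, where $2^*=\frac{2n}{n-2}$ ($2^*=\infty$ if $n=2$), and to set
$$\tau=\frac{c^2(p^2-4)}{4}.$$
Catrina and Wang \cite{CW} discovered that the extremals need not be radial. Felli and Schneider \cite{FS} showed that the best radial function is linearly unstable when $\tau>n-1$; the set $\{\tau=n-1\}$ is called the {\bf Felli--Schneider curve}. Dolbeault, Esteban and Loss \cite{DEL16} then proved that linear instability is the only obstruction: all extremals are radial when $\tau\le n-1$.

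The same problem makes sense in any normed space. We call $H:\R^n\to[0,\infty)$ a {\bf smooth gauge} if it is positively $1$-homogeneous and if, away from the origin, it is positive and smooth and $D^2(H^2)$ is positive definite. An even smooth gauge is a {\bf smooth norm}. Let $H_0(x)=\sup_{\xi\ne0}x\cdot\xi/H(\xi)$ be the dual gauge and $W=\{H_0\le1\}$ the Wulff shape. We consider
\begin{equation}\label{CKN}
S=\inf_{u\ge0,\ u\neq0}\ \frac{\int_{\R^n}H(-\nabla u)^2H_0^{-2a}\,dx}{\big(\int_{\R^n}u^pH_0^{-bp}\,dx\big)^{2/p}},
\end{equation}
where $u$ lies in the completion of $C_c^\infty(\R^n\setminus\{0\})$ for the norm $\||x|^{-a}\nabla u\|_2$. The infimum is attained (Proposition \ref{existence}), and the minimizers are called {\bf extremals}. A function of $H_0$ alone is called {\bf Wulff symmetric}. The infimum $\Srad$ over such functions is attained precisely by the positive multiples and dilates of
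$$u_*(x)=\big(1+H_0(x)^{(p-2)c}\big)^{-2/(p-2)}.$$
The anisotropic symmetry problem is to decide when the extremals are Wulff symmetric, and in particular whether the Felli--Schneider curve is still the threshold.

For $a=0$, the convex symmetrization of Alvino, Ferone, Trombetti and Lions \cite{AFTL} gives $S=\Srad$. In the limiting case $a=b=0$, Ciraolo, Figalli and Roncoroni \cite{CFR} showed that all positive critical points are Wulff symmetric up to translation. For recent work on other problems with weights that are powers of $H_0$, see Wei \cite{Wei} and Xue and Zhu \cite{XZ}. We know of no earlier result on (\ref{CKN}) along the Felli--Schneider curve for a non-Euclidean norm. There are two reasons to expect the Euclidean answer. First, for every $H$ the function $u_*$ is linearly stable if and only if $\tau\le n-1$ (Proposition \ref{stability}). Second, the proof in \cite{DEL16} rests on the Ricci curvature of the sphere, and the centro-affine connection of $\partial W$ always has the same Ricci curvature as the round sphere (see Milman \cite{Milman}).

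Our first result shows that, for $p$ near $2$, the threshold is given by a nonlinear quantity. Let $\Sigma=\partial W$, and let $\sigma$ be the cone measure on $\Sigma$, normalized to have mass one. For a function $h$ on $\Sigma$, write $\nabla h$ for the gradient of its $0$-homogeneous extension, and put
$$\cD(h)=\int_\Sigma D^2H(\nabla H_0)[\nabla h,\nabla h]\,d\sigma,\qquad \Ent(h^2)=\int_\Sigma h^2\log\frac{h^2}{\int_\Sigma h^2\,d\sigma}\,d\sigma .$$
The {\bf logarithmic Sobolev constant} $\rho(H)$ is the largest number such that
\begin{equation}\label{LSI}
\rho(H)\Ent(h^2)\le2\,\cD(h)\qquad\mbox{for all }h\in H^1(\Sigma).
\end{equation}
We always have $0<\rho(H)\le n-1$, and $\rho(H)=n-1$ in the Euclidean case \cite{MW}.

\begin{theorem}\label{thm1}
Let $H$ be a smooth norm on $\R^n$, $n\ge2$, and let $0<\tau_0<\rho(H)<\tau_1$. There exists $p_0\in(2,2^*)$ such that, whenever $2<p<p_0$:
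\begin{enumerate}
\item if $\tau\le\tau_0$, the extremals are exactly the positive multiples and dilates of $u_*$;
\item if $\tau\ge\tau_1$, then $S<\Srad$, so no extremal is Wulff symmetric.
\end{enumerate}
\end{theorem}

The idea of combining a sharp inequality on the line with one on the sphere comes from Dolbeault, Esteban and Loss \cite{DEL12}. In our setting the energy is not quadratic and does not split into a radial and an angular part. It resembles $\cD$ only where the radial derivative dominates, and the main work is to control the remaining region without any loss in the constant.

Theorem \ref{thm1} leads us to compare $\rho(H)$ with $n-1$. The outcome depends on the dimension.

\begin{theorem}\label{thm2}\mbox{}
\begin{enumerate}
\item If $n=2$, then $\rho(H)=1$ for every smooth norm $H$.
\item Let $n\ge3$. Then
$$\beta_n:=\frac{4(n-1)}{(2n-1)\log(2n-1)}<1.$$
Given $\beta>\beta_n$, every smooth norm whose Wulff shape is close enough to $[-1,1]^n$ in the Hausdorff distance satisfies $\rho(H)<\beta\,(n-1)$.
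\end{enumerate}
Consequently, in every dimension $n\ge3$ there are a smooth norm and a nonempty open set of parameters for which $u_*$ is linearly stable and no extremal is Wulff symmetric.
\end{theorem}

If $H$ is not even, there is no need to take $p$ near $2$ or $H$ far from Euclidean.

\begin{theorem}\label{thm3}
Let $H$ be a smooth gauge on $\R^n$, $n\ge2$, such that
\begin{equation}\label{skew}
\int_\Sigma(\partial_eH_0)^3\,d\sigma\ne0\qquad\mbox{for some }e\in\R^n .
\end{equation}
Let $(c,p)$ be any point of the Felli--Schneider curve with $2<p<2^*$ and $(n,p)\ne(2,\frac{10}{3})$. Then $S<\Srad$ in a neighborhood of $(c,p)$.
\end{theorem}

Condition (\ref{skew}) holds whenever $W$ is a Euclidean ball that is not centered at the origin (Example \ref{ball}). We do not determine the exact threshold for a fixed $p>2$. In particular, for norms in the plane we prove that the Felli--Schneider curve is sharp only asymptotically, as $p\to2$.

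The paper is organized as follows. In Section \ref{background} we transfer the problem to a cylinder and discuss existence and linear stability. Section \ref{threshold} contains an entropy estimate for the anisotropic energy and the proof of Theorem \ref{thm1}. In Section \ref{constant} we study $\rho(H)$ and prove Theorem \ref{thm2}. Theorem \ref{thm3} is proved in Section \ref{curve} by a third order expansion.

\section{Background and Notation}\label{background}

\subsection{Gauges and the cone measure}
Let $H$ be a smooth gauge. Then $H_0$ is also a smooth gauge, $H$ is the support function of $W$, and
\begin{equation}\label{duality}
H(\nabla H_0(x))=1,\qquad \nabla H(\nabla H_0(x))=x/H_0(x)\qquad(x\ne0).
\end{equation}
For $\theta\in\Sigma$ we always write $\xi=\nabla H_0(\theta)$, so that $\xi\cdot\theta=1$. The matrix $D^2H(\xi)$ is positive semi-definite with kernel $\R\xi$. Hence
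$$|\zeta|_\theta^2:=D^2H(\xi)[\zeta,\zeta]\qquad(\zeta\cdot\theta=0)$$
is positive definite on $\theta^\perp$, the space in which $\nabla h(\theta)$ lies. Thus $\cD(h)=\int|\nabla h|_\theta^2\,d\sigma$ is the Dirichlet form of a smooth Riemannian metric, the {\bf centro-affine metric}, and a smooth positive measure on the compact connected manifold $\Sigma$. Norms of functions on $\Sigma$ are taken with respect to $\sigma$. In the coordinates $x=r\theta$ we have $dx=n|W|r^{n-1}dr\,d\sigma$.

Since $D^3(H^2)$ is $(-1)$-homogeneous, for all $\eta\ne0$ and $w\in\R^n$ we have
\begin{equation}\label{taylor}
\Big|H^2(\eta+w)-H^2(\eta)-\nabla(H^2)(\eta)\cdot w-\tfrac12D^2(H^2)(\eta)[w,w]\Big|\le C\frac{|w|^3}{|\eta|}.
\end{equation}
Indeed, this is Taylor's formula if $|w|\le|\eta|/2$, and otherwise each term is $O(|w|^2)$. By (\ref{duality}), for $m>0$, $\alpha\in\R$ and $\zeta\cdot\theta=0$,
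\begin{equation}\label{derivatives}
\nabla(H^2)(m\xi)=2m\theta,\qquad\tfrac12D^2(H^2)(m\xi)[\alpha\xi-\zeta,\alpha\xi-\zeta]=\alpha^2+|\zeta|_\theta^2 .
\end{equation}
If $H$ is even, these formulas also hold for $m<0$.

\begin{lemma}[Integral identities]\label{identities}
Let $e\in\R^n$ and $\varphi=\partial_eH_0$. Then $\int\varphi\,d\sigma=0$,
$$\cD(\varphi)=(n-1)\int\varphi^2\,d\sigma,\qquad \cD(\varphi_+)=(n-1)\int\varphi_+^2\,d\sigma,$$
and
$$\int D^3H(\xi)[\nabla\varphi,\nabla\varphi,\nabla\varphi]\,d\sigma=-\frac{n^2-1}{2}\int\varphi^3\,d\sigma .$$
\end{lemma}
\begin{proof}
Let $g$ be locally Lipschitz and positively $k$-homogeneous on $\R^n\setminus\{0\}$. Writing $\int\partial_e\big(g\,\chi(H_0)\big)dx=0$ in polar coordinates, with $\chi\in C_c^\infty(0,\infty)$, gives
\begin{equation}\label{parts}
\int\partial_eg\,d\sigma=(n+k-1)\int g\varphi\,d\sigma .
\end{equation}
Differentiating (\ref{duality}) in the direction $e$ and using $x\cdot\nabla\varphi=0$, we obtain
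\begin{equation}\label{gradphi}
D^2H(\nabla H_0)\nabla\varphi=\frac{e}{H_0}-\frac{\varphi x}{H_0^2},\qquad D^2H(\nabla H_0)[\nabla\varphi,\nabla\varphi]=\frac{\partial_e\varphi}{H_0}.
\end{equation}
The first three claims follow from (\ref{parts}) with $g=1$, $g=\varphi$ and $g=\varphi_+$. Differentiating the second identity in (\ref{gradphi}) once more gives, on $\Sigma$,
$$D^3H(\xi)[\nabla\varphi,\nabla\varphi,\nabla\varphi]+2(e-\varphi\theta)\cdot\nabla\partial_e\varphi=\partial_e^2\varphi-\varphi\,\partial_e\varphi .$$
As $\theta\cdot\nabla\partial_e\varphi=-\partial_e\varphi$, the first term equals $-\partial_e^2\varphi-3\varphi\,\partial_e\varphi$. Finally, (\ref{parts}) gives $\int\partial_e^2\varphi\,d\sigma=(n-2)\int\varphi\,\partial_e\varphi\,d\sigma$ and $\int\varphi\,\partial_e\varphi\,d\sigma=\frac{n-1}{2}\int\varphi^3\,d\sigma$.
\end{proof}

\subsection{Two classical inequalities}
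The first is Hilbert's infinitesimal form of the Brunn--Minkowski inequality.

\begin{theorem}[Hilbert; see \cite{KM}, \cite{Milman}]\label{hilbert}
If $h\in H^1(\Sigma)$ and $\int h\,d\sigma=0$, then $\cD(h)\ge(n-1)\int h^2\,d\sigma$.
\end{theorem}

In these references $\Sigma$ is parametrized by its unit normal $\nu$. If $z(\nu)=h(\nabla H(\nu))$, then $|\nabla h|_\theta^2=H(\nu)\langle(D^2H(\nu)|_{\nu^\perp})^{-1}\nabla z,\nabla z\rangle$, which is the form used there. By Lemma \ref{identities}, the spectral gap of $\cD$ is exactly $n-1$. On a compact manifold the logarithmic Sobolev constant is positive and at most the spectral gap \cite{Rothaus}, so $0<\rho(H)\le n-1$.

From now on we write $\ep=p-2$.

\begin{theorem}[Sz.-Nagy \cite{Nagy}]\label{nagy}
The minimizers of $\int_\R(f'^2+c^2f^2)\,ds\big/\|f\|_{L^p(\R)}^2$ in $H^1(\R)$ are the nonzero multiples of the translates of
$$f_*(s)=\cosh(\ep cs/2)^{-2/\ep}.$$
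\end{theorem}

A direct computation gives
\begin{equation}\label{ode}
f_*'=-cf_*\tanh(\ep cs/2),\qquad f_*'^2=c^2(f_*^2-f_*^p),\qquad f_*''=c^2f_*-\tfrac p2c^2f_*^{p-1}.
\end{equation}

\subsection{The inequality on the cylinder}
Let $\cC=\R\times\Sigma$, with the measure $ds\,d\sigma$. We substitute $u(e^s\theta)=e^{-cs}v(s,\theta)$ and write $\nabla v$ for the gradient in $\theta$. Up to the factor $(n|W|)^{1-2/p}$, which we drop from both $S$ and $\Srad$, the quotient in (\ref{CKN}) becomes $E(v)/X(v)^{2/p}$, where
$$E(v)=\int_\cC H\big((cv-v_s)\xi-\nabla v\big)^2,\qquad X(v)=\int_\cC|v|^p .$$
Now $H(m\xi-\zeta)^2$ is comparable to $m^2+|\zeta|_\theta^2$ for $\zeta\cdot\theta=0$, and
\begin{equation}\label{cross}
\int_\cC(cv-v_s)^2=\int_\cC(v_s^2+c^2v^2).
\end{equation}
So $E(v)$ is comparable to $\|v\|_{H^1(\cC)}^2$, and the admissible functions are the nonzero $v\ge0$ in $H^1(\cC)$. Wulff symmetric functions correspond to functions of $s$ alone, and $u_*$ corresponds to a multiple of $f_*$.

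Set $J(v)=E(v)-c^2X(v)$, $X_*=X(f_*)$ and $J_*=J(f_*)$. From (\ref{ode}) we get $E(f_*)=\frac p2c^2X_*$ and
\begin{equation}\label{Jstar}
J_*=\tfrac{\ep}{2}c^2X_*=4c\int_0^1\sqrt{t^2-t^p}\,dt,\qquad \Srad=\tfrac p2c^2X_*^{1-2/p}.
\end{equation}
By the weighted arithmetic-geometric mean inequality,
\begin{equation}\label{young}
c^2X+J_*\ge\Srad X^{2/p}\quad\mbox{for all $X>0$, with equality at }X=X_* .
\end{equation}
In particular, as $X(v)\to X_*$,
\begin{equation}\label{quotient}
\frac{E(v)}{X(v)^{2/p}}=\Srad+\frac{J(v)-J_*}{X(v)^{2/p}}+O\big(|X(v)-X_*|^2\big).
\end{equation}

\subsection{Existence and linear stability}

\begin{proposition}[Existence]\label{existence}
For every smooth gauge, $c>0$ and $p\in(2,2^*)$, the infimum $S$ is positive and is attained.
\end{proposition}
\begin{proof}
This is the usual concentration-compactness argument. Summing the Sobolev inequality over the sets $Q_k=[k,k+1]\times\Sigma$ gives
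$$X(v)\le C\sup_k\|v\|_{L^p(Q_k)}^{\ep}\,\|v\|_{H^1(\cC)}^2 .$$
Thus $S>0$. Moreover, after translating in $s$ and passing to a subsequence, a minimizing sequence $v_j\geq0$ with $X(v_j)=1$ converges weakly in $H^1$ and strongly in $L^p_{\rm loc}$ to some $v$ with $\alpha:=X(v)\in(0,1]$.

Given an integer $N$, choose an integer $k_j\in[N,2N)$ such that the squared $H^1$ norm of $v_j$ on $\{k_j\le|s|\le k_j+1\}$ is at most $C/N$. Let $\chi_j(s)$ be $1$ for $|s|\le k_j$, $0$ for $|s|\ge k_j+1$, and linear in between. Then $E(v_j)\ge E(\chi_jv_j)+E((1-\chi_j)v_j)-C/N$. Letting $j\to\infty$ and then $N\to\infty$ yields $S\ge S\big(\alpha^{2/p}+(1-\alpha)^{2/p}\big)$, so $\alpha=1$. As $E$ is convex and continuous, $E(v)\le S$.
\end{proof}

Since $f_*$ minimizes among functions of $s$, its linear stability is decided by the perturbations $z$ with $\int z(s,\cdot)\,d\sigma=0$ for every $s$. For these $X(f_*+tz)=X_*+O(t^2)$, so by (\ref{quotient}) it is enough to expand $J$.

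\begin{proposition}[Linear stability]\label{stability}
Let $H$ be a smooth gauge. For $z\in C_c^\infty(\cC)$ we have $J(f_*+tz)=J_*+t^2Q(z)+o(t^2)$, where
$$Q(z)=\int_\cC\Big(z_s^2+c^2z^2+|\nabla z|_\theta^2-\tfrac{p(p-1)}{2}c^2f_*^{\ep}z^2\Big).$$
If $z\in H^1(\cC)$ and $\int z(s,\cdot)\,d\sigma=0$ for a.e.\ $s$, then $Q(z)\ge(n-1-\tau)\int_\cC z^2$, with equality for $z=f_*^{p/2}\partial_eH_0$. Hence $u_*$ is linearly stable if and only if $\tau\le n-1$.
\end{proposition}
\begin{proof}
Since $cf_*-f_*'>0$, the expansion follows from (\ref{derivatives}), (\ref{ode}) and (\ref{cross}). By (\ref{ode}), the function $\psi=f_*^{p/2}$ solves
$$-\psi''+c^2\psi-\tfrac{p(p-1)}{2}c^2f_*^{\ep}\psi=-\tau\psi .$$
As $\psi>0$, the number $-\tau$ is the bottom of the spectrum of this operator on $\R$. Now apply Theorem \ref{hilbert} and Lemma \ref{identities}.
\end{proof}

\section{The Symmetry Threshold}\label{threshold}

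In this section $H$ is a smooth norm and $\rho=\rho(H)$. The constants $C$, $C_0$, $\kappa$ and $K$ do not depend on $c$ or $p$.

\subsection{The excess}
For $\theta\in\Sigma$, $m\in\R$ and $\zeta\cdot\theta=0$, define the {\bf excess}
$$R(m,\zeta)=H(m\xi-\zeta)^2-m^2 .$$
It is $2$-homogeneous in $(m,\zeta)$, and (\ref{cross}) gives
\begin{equation}\label{split}
E(v)=\int_\cC\big(v_s^2+c^2v^2+R(cv-v_s,\nabla v)\big).
\end{equation}
Since $H$ is even, $H^2(m\xi)=m^2$ and $\nabla(H^2)(m\xi)\cdot\zeta=0$ for all real $m$. The function $H^2$ is uniformly convex and has a Lipschitz gradient. Together with (\ref{taylor}) and (\ref{derivatives}), this gives constants $\kappa,K>0$ such that
\begin{equation}\label{excess}
\kappa|\zeta|_\theta^2\le R(m,\zeta)\le K|\zeta|_\theta^2,\qquad \big|R(m,\zeta)-|\zeta|_\theta^2\big|\le K\frac{|\zeta|_\theta^3}{|m|},
\end{equation}
where $m\neq0$ in the last inequality.

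\begin{lemma}[Lower semicontinuity]\label{lsc}
Let $w_j\rightharpoonup w$ in $H^1(\Sigma)$, and let $\delta_j>0$ be bounded. Let $m_j$ be measurable functions such that $|m_j|\to\infty$ in measure on a set $\Omega\subset\Sigma$, and suppose that $\nabla w=0$ a.e.\ outside $\Omega$. Then
$$\liminf_{j\to\infty}\ \delta_j^{-2}\int R(m_j,\delta_j\nabla w_j)\,d\sigma\ge\cD(w).$$
\end{lemma}
\begin{proof}
Fix $\eta\in(0,1)$ and let $\Omega_j=\Omega\cap\{K\delta_j|\nabla w_j|_\theta<\eta|m_j|\}$. Since $\delta_j\nabla w_j$ is bounded in $L^2$, we have $\sigma(\Omega\setminus\Omega_j)\to0$. Hence $\chi_{\Omega_j}\nabla w_j\rightharpoonup\chi_\Omega\nabla w=\nabla w$ in $L^2$. By (\ref{excess}), $\delta_j^{-2}R(m_j,\delta_j\nabla w_j)\ge(1-\eta)\chi_{\Omega_j}|\nabla w_j|_\theta^2$. So the lower limit is at least $(1-\eta)\cD(w)$.
\end{proof}

\subsection{An entropy estimate for the excess}
Fix $q\in(2,3)$ such that $H^1(\Sigma)$ embeds compactly in $L^q$, and assume $0<\ep\le\ep_1:=(q-2)/q$. Let
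$$\mathcal A=\{h\in H^1(\Sigma):h\ge0,\ \|h\|_2=1\}.$$
For $h\in\mathcal A$, define
$$N_\ep(h)=\frac1\ep\Big(\int h^p\,d\sigma-1\Big)=\int G_\ep(h)\,d\sigma,\qquad G_\ep(t)=\frac{t^p-1-\frac p2(t^2-1)}{\ep}.$$
We have $G_\ep(1)=G_\ep'(1)=0$, $G_\ep(t)>0$ for $t\ne1$, and $G_\ep''(t)=p\big(t^\ep+\frac{t^\ep-1}{\ep}\big)$. Since $(t^\ep-1)/\ep$ is nondecreasing in $\ep$, it follows that
\begin{equation}\label{G}
0\le G_\ep(t)\le C(t-1)^2(1+t)^{q-2}\quad(t\geq0),\qquad\lim_{(\ep,t)\to(0,1)}\frac{G_\ep(t)}{(t-1)^2}=1 .
\end{equation}
Also, $G_\ep(t)\to t^2\log t-\frac12(t^2-1)$ locally uniformly on $[0,\infty)$ as $\ep\to0$.

\begin{lemma}[Rough estimate]\label{rough}
For $h\in\mathcal A$ and $0<\ep\le\ep_1$,
$$\|h-1\|_{H^1(\Sigma)}\le C\sqrt{\cD(h)}\qquad\mbox{and}\qquad N_\ep(h)\le C_0\min\big\{\cD(h),\sqrt{\cD(h)}\big\}.$$
\end{lemma}
\begin{proof}
Let $\bar h=\int h\,d\sigma\in[0,1]$. By Theorem \ref{hilbert},
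$$\|h-1\|_2^2=2(1-\bar h)\le2(1-\bar h^2)\le\tfrac{2}{n-1}\cD(h).$$
This proves the first bound, and so $\|h-1\|_q\le C\sqrt{\cD(h)}$. Jensen's inequality for the probability measure $h^2d\sigma$ gives $\int h^p\,d\sigma\le\|h\|_q^{\ep/\ep_1}$. Therefore
$$N_\ep(h)\le(\|h\|_q-1)/\ep_1\le C\sqrt{\cD(h)}.$$
If $\cD(h)\le1$, then (\ref{G}) gives $N_\ep(h)\le C\|h-1\|_q^2\|1+h\|_q^{q-2}\le C\cD(h)$.
\end{proof}

The next lemma says that, when the radial derivative is large, the excess controls $N_\ep$ with almost the constant in (\ref{LSI}).

\begin{lemma}[Sharp estimate]\label{sharp}
Let $0<\lambda_1<\rho$. There exist $M>0$ and $\ep_2\in(0,\ep_1)$ such that
$$\lambda_1N_\ep(h)\le\|k\|_2^2+\int R(Ah-k,\nabla h)\,d\sigma$$
for all $\ep\in(0,\ep_2)$, $h\in\mathcal A$, $k\in L^2(\Sigma)$ and $A\in\R$ with $|A|\ge M$.
\end{lemma}
\begin{proof}
Otherwise there are $\ep_j\to0$, $|A_j|\to\infty$, $h_j\in\mathcal A$ and $k_j\in L^2(\Sigma)$ such that, with $m_j=A_jh_j-k_j$ and $\delta_j=\sqrt{\cD(h_j)}$,
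\begin{equation}\label{contra}
\|k_j\|_2^2+\kappa\delta_j^2\le\|k_j\|_2^2+\int R(m_j,\nabla h_j)\,d\sigma<\lambda_1N_{\ep_j}(h_j)\le\lambda_1C_0\delta_j .
\end{equation}
Thus $\delta_j>0$, and both $\delta_j$ and $\|k_j\|_2$ are bounded.

\smallskip
\noindent{\bf Step 1}: We show that $\delta_j\to0$ along a subsequence. We may assume that $h_j\to h\in\mathcal A$ weakly in $H^1$, strongly in $L^q$ and a.e. By (\ref{G}) and dominated convergence, $N_{\ep_j}(h_j)\to\frac12\Ent(h^2)$. On $\{h>0\}$ we have $|m_j|\to\infty$ in measure, while $\nabla h=0$ a.e.\ on $\{h=0\}$. Lemma \ref{lsc} (with all the scaling factors equal to $1$), (\ref{contra}) and (\ref{LSI}) give
$$\cD(h)\le\frac{\lambda_1}{2}\Ent(h^2)\le\frac{\lambda_1}{\rho}\cD(h).$$
Hence $h=1$ and $N_{\ep_j}(h_j)\to0$. By (\ref{contra}), $\delta_j\to0$.

\smallskip
\noindent{\bf Step 2}: Let $w_j=(h_j-1)/\delta_j$. By Lemma \ref{rough}, we may assume that $w_j\to w$ weakly in $H^1$, strongly in $L^q$ and a.e. Since $\|h_j\|_2=1$, we have $2\int w_j\,d\sigma=-\delta_j\int w_j^2\,d\sigma$, so $\int w\,d\sigma=0$. By (\ref{G}), the functions $\delta_j^{-2}G_{\ep_j}(h_j)$ converge a.e.\ to $w^2$. They are dominated by $Cw_j^2(1+h_j)^{q-2}$, which converges in $L^1$. Therefore
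$$\delta_j^{-2}N_{\ep_j}(h_j)\to\|w\|_2^2 .$$
Now $|m_j|\to\infty$ in measure on all of $\Sigma$. Dividing (\ref{contra}) by $\delta_j^2$ and using Lemma \ref{lsc}, we get
$$\cD(w)\le\lambda_1\|w\|_2^2\qquad\mbox{and}\qquad\kappa\le\lambda_1\|w\|_2^2 .$$
As $\lambda_1<n-1$, the first inequality and Theorem \ref{hilbert} force $w=0$. This contradicts the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Put $\lambda=c^2\ep$, so that $\tau=\lambda(p+2)/4\ge\lambda$. Steps 1--3 prove (1), and there we assume $\tau\le\tau_0$. Step 4 proves (2).

\smallskip
\noindent{\bf Step 1}: We first rewrite $J$. Let $v\ge0$ be a nonzero element of $H^1(\cC)$. Then $f(s)=\|v(s,\cdot)\|_2$ belongs to $H^1(\R)$. After multiplying $v$ by a constant, we may assume that $\max f=1$. For a.e.\ $s$ with $f(s)>0$, set
$$h=\frac vf\in\mathcal A,\qquad k=\frac{v_s-f'h}{f},\qquad y=\frac{f'}{cf},\qquad A=c(1-y),\qquad z=f^\ep\in(0,1].$$
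Since $f'=\int hv_s\,d\sigma$, the function $k$ is orthogonal to $h$. Hence
$$\|v_s\|_2^2=f'^2+f^2\|k\|_2^2,\qquad cv-v_s=f(Ah-k),\qquad\int v^p\,d\sigma=f^p\big(1+\ep N_\ep(h)\big).$$
We also complete the square:
$$f'^2+c^2(f^2-f^p)=2c|f'|\sqrt{f^2-f^p}+c^2f^2\big(|y|-\sqrt{1-z}\big)^2 .$$
On $\{f=0\}$, the functions $v$ and $f$ and their derivatives vanish a.e. So (\ref{split}) becomes
\begin{equation}\label{decomposition}
J(v)=2c\int_\R|f'|\sqrt{f^2-f^p}\,ds+\int_{\{f>0\}}f^2\big(P-\lambda zN_\ep(h)\big)\,ds,
\end{equation}
where
$$P=c^2\big(|y|-\sqrt{1-z}\big)^2+\|k\|_2^2+\int R(Ah-k,\nabla h)\,d\sigma\ \geq\ 0 .$$
Since $f$ attains the value $1$ and tends to $0$ at $\pm\infty$, the first term in (\ref{decomposition}) is at least $J_*$, by (\ref{Jstar}).

\smallskip
\noindent{\bf Step 2}: We claim that if $\ep$ is small, depending only on $H$ and $\tau_0$, then
\begin{equation}\label{pointwise}
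P>\lambda zN_\ep(h)\qquad\mbox{whenever }h\not\equiv1 .
\end{equation}
Fix $\lambda_1\in(\tau_0,\rho)$, let $M$ and $\ep_2$ be given by Lemma \ref{sharp}, and take $\ep<\ep_2$. If $h\not\equiv1$, then $\cD(h)>0$ and $N_\ep(h)>0$. There are three cases.

(a) Suppose that $|A|\ge M$. Then Lemma \ref{sharp} gives $P\ge\lambda_1N_\ep(h)>\lambda zN_\ep(h)$.

(b) Suppose that $\lambda z<\kappa/C_0$. Then (\ref{excess}) and Lemma \ref{rough} give $P\ge\kappa\cD(h)>\lambda zN_\ep(h)$.

(c) Suppose that $|A|<M$ and $\lambda z\ge\kappa/C_0$. Then
$$z\ge z_0:=\frac{\kappa}{C_0\tau_0}\qquad\mbox{and}\qquad c^2=\frac{\lambda}{\ep}\ge\frac{\kappa}{C_0\ep}.$$
For small $\ep$ this gives $y>1-M/c\ge1-z_0/4$, whereas $\sqrt{1-z}\le1-z_0/2$. Therefore
$$P\ge\frac{\kappa z_0^2}{16C_0\ep}+\kappa\cD(h).$$
On the other hand, Lemma \ref{rough} gives
$$\lambda zN_\ep(h)\le\tau_0C_0\sqrt{\cD(h)}\le\frac{\tau_0^2C_0^2}{4\kappa}+\kappa\cD(h).$$
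So (\ref{pointwise}) holds in this case as well, once $\ep$ is small.

\smallskip
\noindent{\bf Step 3}: If $h\equiv1$, then $N_\ep(h)=0\le P$. Thus (\ref{decomposition}) and (\ref{pointwise}) give $J(v)\ge J_*$, with strict inequality unless $v$ is a function of $s$ alone. By (\ref{young}),
$$E(v)\ge c^2X(v)+J_*\ge\Srad X(v)^{2/p}.$$
Hence $S=\Srad$ and every extremal is Wulff symmetric. Theorem \ref{nagy} now gives (1).

\smallskip
\noindent{\bf Step 4}: Let $\tau\ge\tau_1>\rho$. By the definition of $\rho$ and by approximation, there is a smooth positive $h\in\mathcal A$, depending only on $H$ and $\tau_1$, such that
\begin{equation}\label{violator}
\cD(h)<\frac{\tau_1}{2}\Ent(h^2).
\end{equation}
Take $v=f_*(s)h(\theta)$, and put $A(s)=c\,(1+\tanh(\ep cs/2))$. By (\ref{split}),
\begin{equation}\label{test}
E(v)-\Srad X(v)^{2/p}=\int_\R f_*^2\int R(Ah,\nabla h)\,d\sigma\,ds-E(f_*)\big(\|h\|_p^2-1\big).
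\end{equation}
As $\ep\to0$ we have $c\to\infty$, uniformly in $\tau\ge\tau_1$. Where $\ep cs/2\ge-1$ we have $A\ge c/5$, so by (\ref{excess}) the inner integral is at most $\cD(h)+O(1/c)$. Elsewhere it is at most $K\cD(h)$. That region carries the fraction
$$\int_{-\infty}^{-1}(\cosh t)^{-4/\ep}\,dt\Big/\int_\R(\cosh t)^{-4/\ep}\,dt=o(1)$$
of $\int f_*^2\,ds$. So the first term in (\ref{test}) is at most $(\cD(h)+o(1))\int f_*^2\,ds$.

By Jensen's inequality, $\|h\|_p^2-1\ge\log\|h\|_p^2\ge\frac{\ep}{p}\Ent(h^2)$. Since $E(f_*)\ge c^2\int f_*^2\,ds$, we obtain
$$E(f_*)\big(\|h\|_p^2-1\big)\ge\frac{4\tau_1}{p(p+2)}\Ent(h^2)\int f_*^2\,ds .$$
By (\ref{violator}), the quantity (\ref{test}) is negative for all small $\ep$ and all $\tau\ge\tau_1$. This proves (2). \qed

\section{The Logarithmic Sobolev Constant of a Norm}\label{constant}

\subsection{A rigidity lemma in the plane}
Let $n=2$ and let $H$ be a smooth norm. Parametrize $\Sigma$ counterclockwise by $\theta(t)$ with $\det(\theta,\theta')=1$, and let $T=|W|$. Then $\theta(t+T)=-\theta(t)$ and $d\sigma=dt/(2T)$. Moreover, $\theta''=-\omega\theta$ for a smooth, positive, $T$-periodic function $\omega$.

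We have $\xi\cdot x=\det(x,\theta')$, so $\xi'\cdot\theta=0$ and $\xi'\cdot\theta'=\omega$. It follows that $\nabla h=(h'/\omega)\xi'$. Since $D^2H(\xi)\xi'=\theta'$ by (\ref{duality}), we get
$$\cD(h)=\int\frac{h'^2}{\omega}\,d\sigma .$$
The operator associated with $\cD$ is therefore $Lh=(h'/\omega)'$.

The comparison of antipodal values in the next proof follows an idea that Chen and Sheu \cite{CS} used for the random walk on an even cycle.

\begin{lemma}[Rigidity]\label{rigidity}
If $g\in C^2(\Sigma)$ is nonnegative and $-Lg=g\log g$, then $g$ is constant.
\end{lemma}
\begin{proof}
Write $\check g(t)=g(t+T)$.

\smallskip
\noindent{\bf Step 1}: We show that $g+\check g\le2$. Fix $t_0$ and let $\varphi(t)=\det(\theta'(t_0),\theta'(t))$. The tangent turns through the angle $\pi$ on $[t_0,t_0+T]$, so $\varphi$ vanishes at the endpoints of this interval and is positive inside. Also $\varphi'/\omega=\det(\theta(t),\theta'(t_0))$, which equals $1$ at $t_0$ and $-1$ at $t_0+T$. Differentiating gives $L\varphi=-\varphi$, and so $\int_{t_0}^{t_0+T}\varphi\,dt=2$. We integrate by parts twice and use $x-x\log x\le1$ for $x\ge0$:
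$$g(t_0)+g(t_0+T)=\int_{t_0}^{t_0+T}\varphi\,(Lg+g)\,dt=\int_{t_0}^{t_0+T}\varphi\,(g-g\log g)\,dt\le2 .$$

\noindent{\bf Step 2}: If $x_1>x_2\ge0$ and $x_1+x_2\le2$, then strict concavity of the logarithm gives
$$\frac{x_1\log x_1-x_2\log x_2}{x_1-x_2}=1+\frac{1}{x_1-x_2}\int_{x_2}^{x_1}\log x\,dx<1+\log\frac{x_1+x_2}{2}\le1 .$$
The function $\check g$ solves the same equation as $g$, and $d=g-\check g$ has mean zero. If $d\not\equiv0$, then
$$\cD(d)=\int d\,(g\log g-\check g\log\check g)\,d\sigma<\int d^2\,d\sigma,$$
which contradicts Theorem \ref{hilbert}. So $g=\check g$, and Step 1 gives $g\le1$. Then $\cD(g)=\int g^2\log g\,d\sigma\le0$, and $g$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
(1) Let $\mu$ be the infimum of $\cD(h)-\frac12\Ent(h^2)$ over $h\in H^1(\Sigma)$ with $\|h\|_2=1$. Since $\Sigma$ is a curve, $H^1(\Sigma)$ embeds compactly in $C(\Sigma)$, and
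$$\Ent(h^2)\le\log\|h\|_\infty^2\le\log\big(C(1+\cD(h))\big).$$
So the infimum is attained. Replacing a minimizer $h$ by $|h|$, we may assume that $h\ge0$. The function $t^2\log t^2$ is $C^1$, so $h$ satisfies the Euler--Lagrange equation
$$-Lh=h\log h+\mu h,$$
where the multiplier is found by testing with $h$. The right-hand side is continuous, and hence $h\in C^2$. Lemma \ref{rigidity} applies to $g=e^\mu h$ and shows that $h\equiv1$. Thus $\mu=0$, which means that $\rho(H)\ge1$. The reverse inequality always holds.

\smallskip
(2) Let $m=2n-1$, so that $\beta_n=\frac{2(m-1)}{m\log m}$. We have $\beta_n<1$ because $\log5>\frac85$, $\log7>\frac{12}{7}$, and $\log m>2$ for $m\ge9$.

Let $\varphi=\partial_1H_0$ and $h=1+(m-1)\varphi_+$. By Lemma \ref{identities},
\begin{equation}\label{upper}
\frac{\rho(H)}{n-1}\le\frac{2(m-1)^2\int\varphi_+^2\,d\sigma}{\Ent(h^2)}.
\end{equation}
The right-hand side depends only on the distribution of $\varphi$ under $\sigma$. At the point of $\Sigma$ with outer unit normal $\nu$ we have $\xi=\nu/H(\nu)$ and $d\sigma=H(\nu)\,d\mathcal H^{n-1}/(n|W|)$. So, for every continuous $\Psi:\R\to\R$,
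$$\int\Psi(\varphi)\,d\sigma=\frac{1}{n|W|}\int_{\mathbb S^{n-1}}\Psi\Big(\frac{\nu_1}{H(\nu)}\Big)H(\nu)\,dS_W(\nu),$$
where $S_W$ is the surface area measure of $W$. Under Hausdorff convergence of convex bodies, volumes converge, support functions converge uniformly, and surface area measures converge weakly (see \cite{Schneider}, Sections 1.8 and 4.2). Hence, as $W\to[-1,1]^n$,
$$\int\Psi(\varphi)\,d\sigma\to\frac{\Psi(1)+\Psi(-1)+(2n-2)\Psi(0)}{2n}.$$
As $2n=m+1$, we obtain $\int\varphi_+^2\,d\sigma\to\frac1{m+1}$, $\int h^2\,d\sigma\to m$ and
$$\Ent(h^2)\to\frac{2m^2\log m}{m+1}-m\log m=\frac{m(m-1)\log m}{m+1}.$$
The right-hand side of (\ref{upper}) therefore tends to $\beta_n$, which proves (2).

For the last assertion, choose $\beta\in(\beta_n,1)$ and a smooth norm with $\rho(H)<\beta(n-1)$ (see Example \ref{explicit}). Apply Theorem \ref{thm1} with $\tau_1=\beta(n-1)$. By Proposition \ref{stability}, the set of parameters with $2<p<p_0$ and $\tau_1<\tau<n-1$ has the required properties. \qed

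\begin{example}\label{explicit}
For $r\ge2$ and $\delta>0$, let
$$H_0(x)=\Big(\sum_{i=1}^n\big(x_i^2+\delta|x|^2\big)^{r/2}\Big)^{1/r}.$$
This is the $\ell^r$ norm of a vector of $n$ ellipsoidal norms. Its Hessian dominates a positive combination of their Hessians, so $H_0$ and its dual $H$ are smooth norms. As $r\to\infty$ and $\delta\to0$, the Wulff shape tends to the cube.
\end{example}

\noindent{\bf Remark}: In the limit, the test function above takes one value on a single facet and another value on all the other facets. Two-valued functions play the same role for the complete graph in Diaconis and Saloff-Coste \cite{DSC}. A related phenomenon on the line, observed by Bobkov and Ledoux \cite{BL}, is that the Brascamp--Lieb variance inequality has no logarithmic Sobolev counterpart in general.

\section{Symmetry Breaking across the Felli--Schneider Curve}\label{curve}

\subsection{A third order expansion}
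In this section $H$ is a smooth gauge, not necessarily even. On the Felli--Schneider curve the second variation has a kernel, so a nonzero cubic term rules out minimality. Both $X$ and $E$ contribute to this term, and Lemma \ref{identities} shows that the two contributions are proportional.

\begin{lemma}[The cubic term]\label{cubic}
Let $\tau=n-1$, $\varphi=\partial_eH_0$, $\psi=f_*^{p/2}$ and $v_t=f_*+t\psi\varphi$. Then, as $t\to0$, we have $X(v_t)=X_*+O(t^2)$ and
$$J(v_t)=J_*+t^3\,\frac{(n-1)I}{12c}\big(2(n+1)-(3p-2)c\big)\int\varphi^3\,d\sigma+o(t^3),$$
where $I=\int_\R f_*^{p/2+1}\,ds$.
\end{lemma}
\begin{proof}
{\bf Step 1}: We expand $X(v_t)$. Since $\psi\le f_*$, we have $v_t>0$ for small $t$, and we may expand under the integral sign. The linear term vanishes because $\int\varphi\,d\sigma=0$. The coefficient of $t^3$ in $c^2X(v_t)$ is
$$\frac{c^2p(p-1)(p-2)}{6}\int_\R f_*^{p/2+1+2\ep}\,ds\int\varphi^3\,d\sigma .$$
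Let $y=\ep cs/2$ and $\mu=(p+2)/(p-2)$. Then $f_*^\ep=\sech^2y$ and $f_*^{p/2+1}=\sech^\mu y$. Applying $\int_\R\sech^{\mu+2}=\frac{\mu}{\mu+1}\int_\R\sech^\mu$ twice, we get
$$\int_\R f_*^{p/2+1+2\ep}\,ds=\frac{\mu(\mu+2)}{(\mu+1)(\mu+3)}\,I=\frac{(p+2)(3p-2)}{8p(p-1)}\,I .$$
As $c^2(p^2-4)=4(n-1)$, the coefficient equals
\begin{equation}\label{cubicX}
\frac{(n-1)(3p-2)}{12}\,I\int\varphi^3\,d\sigma .
\end{equation}

\noindent{\bf Step 2}: We expand $E(v_t)=\int_\cC H^2(m\xi+tw)$, where
$$m=cf_*-f_*'=cf_*(1+\tanh y)>0,\qquad w=(c\psi-\psi')\varphi\,\xi-\psi\nabla\varphi .$$
We have $|w|\le C\psi$, and
$$\frac{\psi^3}{m}=\frac1c\,f_*^{p/2+1}(1-\tanh y),\qquad\int_\R\frac{\psi^3}{m}\,ds=\frac Ic<\infty .$$
By (\ref{taylor}) and dominated convergence, $E(v_t)$ can be expanded to third order under the integral sign, with remainder $o(t^3)$.

Since $D^2(H^2)$ is $0$-homogeneous, $D^3(H^2)(m\xi)$ vanishes whenever one of its arguments is $\xi$. Also $\nabla H(\xi)\cdot\nabla\varphi=0$. Hence
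$$\tfrac16D^3(H^2)(m\xi)[w,w,w]=-\frac{\psi^3}{3m}\,D^3H(\xi)[\nabla\varphi,\nabla\varphi,\nabla\varphi].$$
By Lemma \ref{identities}, the coefficient of $t^3$ in $E(v_t)$ is
\begin{equation}\label{cubicE}
\frac{n^2-1}{6c}\,I\int\varphi^3\,d\sigma .
\end{equation}

\noindent{\bf Step 3}: By (\ref{derivatives}) and $\int\varphi\,d\sigma=0$, the linear term in $J(v_t)$ vanishes. The quadratic term is $t^2Q(\psi\varphi)$, which is zero by Proposition \ref{stability}. Subtracting (\ref{cubicX}) from (\ref{cubicE}) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
On the Felli--Schneider curve we have $c^2=4(n-1)/(p^2-4)$. So the factor $2(n+1)-(3p-2)c$ vanishes if and only if
$$0=(n+1)^2(p^2-4)-(n-1)(3p-2)^2=\big((n-2)p-2n\big)\big((n-5)p+2(n+3)\big).$$
The first factor is negative for $p<2^*$. The second is positive if $n\ge5$, and it vanishes at $p=14$, $6$ and $\frac{10}{3}$ for $n=4$, $3$ and $2$, respectively. The only zero with $2<p<2^*$ is therefore $(n,p)=(2,\frac{10}3)$, which we have excluded.

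Choose $e$ as in (\ref{skew}). By Lemma \ref{cubic} and (\ref{quotient}),
$$\frac{E(v_t)}{X(v_t)^{2/p}}=\Srad+\gamma t^3+o(t^3)\qquad\mbox{with }\gamma\ne0 .$$
Fix a small $t$ for which $v_t>0$ and the right-hand side is less than $\Srad$. With this function held fixed, both its quotient and $\Srad$ depend continuously on the parameters. Hence $S<\Srad$ in a neighborhood of $(c,p)$. \qed

\begin{example}\label{ball}
Let $H(\xi)=|\xi|+\delta\xi_1$ with $0<\delta<1$, so that $W$ is the unit Euclidean ball centered at $\delta e_1$. Then
$$\int_\Sigma(\partial_1H_0)^3\,d\sigma=\frac{1}{n|W|}\int_{\mathbb S^{n-1}}\frac{\nu_1^3}{(1+\delta\nu_1)^2}\,d\mathcal H^{n-1}(\nu)<0,$$
as one sees by pairing $\nu$ with $-\nu$. So Theorem \ref{thm3} applies, however small $\delta$ is.
\end{example}

\end{document}
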